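\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Boundary limits of squeezing functions]{Boundary limits of squeezing functions and an explicit global transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Guan and Zhang that the squeezing function of a bounded strongly pseudoconvex domain with $C^2$ boundary has boundary limit $1$. The same argument gives their theorem on globally strongly convex boundary points of arbitrary bounded domains. The exposing theorem of Diederich, Forn{\ae}ss and Wold is replaced by one explicit map, built from a peak function and a polynomial arc. Neither Anders\'en--Lempert theory nor gluing of biholomorphic maps is needed.
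\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Deng, Guan and Zhang \cite{DGZ12} attached the following biholomorphic invariant to a bounded domain. We write $B^n(0,r)$ for the ball $\{|z|<r\}$ in $\C^n$.

\begin{defn}
The \emph{squeezing function} of a bounded domain $D\subset\C^n$ assigns to $q\in D$ the supremum $s_D(q)$ of all $r>0$ for which some injective holomorphic map $f:D\to\C^n$ satisfies
$$f(q)=0,\qquad B^n(0,r)\subset f(D)\subset B^n(0,1).$$
If $\inf_Ds_D>0$, then $D$ is called \emph{homogeneous regular}.
\end{defn}

A point $p\in\partial D$ is \emph{globally strongly convex} (g.s.c.) if the boundary is of class $C^2$ near $p$ and strongly convex at $p$, and its real tangent hyperplane at $p$ contains no other point of $\bar D$. This paper gives a new proof of the two main results of \cite{DGZ16}.

\begin{thm}[\cite{DGZ16}]\label{thm:gsc}
At every g.s.c.\ boundary point $p$ of a bounded domain $D\subset\C^n$, one has $\lim_{q\to p}s_D(q)=1$.
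\end{thm}

\begin{thm}[\cite{DGZ16}]\label{thm:spc}
Every bounded strongly pseudoconvex domain $D\subset\C^n$ with $C^2$ boundary satisfies $\lim_{q\to\partial D}s_D(q)=1$ and is homogeneous regular.
\end{thm}

The first proof of Theorem \ref{thm:gsc} rests on an iteration of Fridman and Ma \cite{FM}. Kim and Zhang \cite{KZ} gave a more direct one by scaling. Both papers pass to Theorem \ref{thm:spc} through the exposing theorem of Diederich, Forn{\ae}ss and Wold \cite{DFW14}, which re-embeds $\bar D$ so that a prescribed boundary point becomes g.s.c. The quantitative versions in \cite{FW15,NT} also depend on that theorem, and we know of no earlier proof that avoids it. It is the deep step. Its proof combines Anders\'en--Lempert theory, Mergelyan approximation, convergence of Riemann maps up to the boundary, and Forstneri\v c's splitting lemma for biholomorphic maps \cite{F03}. The later construction of Deng, Forn{\ae}ss and Wold \cite{DFW18} still uses the last three.

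Our proof rests on two observations. First, convexity is more than one needs. Once $\partial D$ is in a normal form at $p$, it is enough that the \emph{complex} tangent hyperplane meet $\bar D$ only at $p$. A projective map read off from the defining function at $q$ then shows that $s_D(q)\to1$, however $q$ approaches $p$. Second, this weaker position is reached by a formula:
\begin{equation}\label{eq:formula}
F_N(z)=z+\gamma\Big(-\frac1N\log\big(h(z)+e^{-N}\big)\Big).
\end{equation}
Here $p=0$, the function $e^{-h}$ peaks at $0$, $\gamma$ is a polynomial arc leading from $0$ away from $\bar D$, and $N$ is large. The map draws a small neighborhood of $0$ in $\bar D$ out along the arc and hardly moves the rest of $\bar D$.

Beyond elementary properties of holomorphic maps, we use three textbook facts.
\begin{enumerate}
\item[(F1)] The closure of a bounded strongly pseudoconvex domain with $C^2$ boundary has a basis of pseudoconvex neighborhoods, namely sublevel sets of a strictly plurisubharmonic defining function \cite[Chapter II]{Range}.
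\item[(F2)] On a pseudoconvex open set in $\C^n$, every smooth $\bar\partial$-closed $(0,1)$-form equals $\bar\partial u$ for a smooth function $u$ \cite[Corollary 4.2.6]{Hor}.
\item[(F3)] (Hartogs) If $n\ge2$, $\Omega\subset\C^n$ is open, $E\subset\Omega$ is compact and $\Omega\setminus E$ is connected, then every holomorphic function on $\Omega\setminus E$ extends holomorphically to $\Omega$ \cite[Theorem 2.3.2]{Hor}.
\end{enumerate}

Several ideas are borrowed. Moving a boundary point along an arc is the idea of Forstneri\v c and Wold \cite{FW09}, carried to higher dimensions in \cite{DFW14,DFW18}. Perturbations of the identity built from a peak function appear in \cite[\S2]{DFW18}, where they are $C^1$-small and make the boundary locally convex. Our projective maps are a form of Pinchuk's scaling \cite{Pin} followed by a Cayley transform, as in \cite{KZ}, and we estimate their norm on the boundary as in \cite{FW15}. What we believe to be new is the map \eqref{eq:formula}, with the direct proof of its injectivity, and the reduction that makes this map sufficient.

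In \S\ref{sec:peak} we fix the normal form and construct $h$. In \S\ref{sec:global} we study the map \eqref{eq:formula}. Both theorems are proved in \S\ref{sec:boundary}, and \S\ref{sec:further} records a question.

\section{Normal forms and peak functions}\label{sec:peak}

Write $z=(z_1,z')\in\C\times\C^{n-1}$ and put
$$\sigma=\sigma(z)=|z_1|+|z'|^2.$$
As $z\to0$, terms that are $O(|z_1||z|)$ or $o(|z|^2)$ are $o(\sigma)$, and terms that are $o(\sigma)$ are $o(|z|)$.

\begin{defn}
A bounded domain $D$ with $0\in\partial D$ is in \emph{normal form} if it has a $C^2$ local defining function near $0$ with
\begin{equation}\label{eq:normal}
\rho(z)=-2\re z_1+|z'|^2+o(\sigma).
\end{equation}
A function $h$, holomorphic near $\bar D$, is \emph{adapted} to $D$ if
\begin{equation}\label{eq:adapted}
\re h>0\ \text{ on }\bar D\setminus\{0\},\qquad h(z)=z_1+o(\sigma).
\end{equation}
\end{defn}

\begin{prop}\label{prop:peak}
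Let $D\subset\C^n$ be a bounded domain whose boundary is $C^2$ near $p\in\partial D$. Suppose that either
\begin{enumerate}
\item[(I)] $\partial D$ is strongly pseudoconvex at $p$ and $\bar D$ has a basis of pseudoconvex neighborhoods, or
\item[(II)] $p$ is a g.s.c.\ boundary point.
\end{enumerate}
Then, after a polynomial automorphism of $\C^n$ taking $p$ to $0$, the domain is in normal form and has an adapted function.
\end{prop}

In case (I) this is the classical construction of a peak function; compare \cite[Chapter VI]{Range}. In case (II) we damp the quadratic part of the Levi polynomial, in the spirit of \cite[\S2]{DFW18}.

\begin{proof}
Replacing a local defining function $\rho$ by $\rho+C\rho^2$, we may assume that its complex Hessian at $p$ is positive definite, and in case (II) that its real Hessian is too. In suitable complex affine coordinates, $p=0$ and
$$\rho=-2\re L+H+o(|z|^2),\qquad L(z)=z_1-P(z),$$
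where $P$ is a holomorphic quadratic form and $H$ is a positive definite Hermitian form with $H(0,z')=|z'|^2$.

It suffices to find $h$, holomorphic near $\bar D$, with $\re h>0$ on $\bar D\setminus\{0\}$ and $h=L+o(\sigma)$. Indeed, $L=z_1-P(0,z')+o(\sigma)$ and $H=|z'|^2+o(\sigma)$. Taking $z_1-P(0,z')$ as the new first coordinate replaces $\sigma$ by a comparable quantity, and so gives \eqref{eq:normal} and \eqref{eq:adapted}.

\emph{Case} (I). Choose $r>0$ with $\re L>0$ on $\bar D\cap\{0<|z|\le2r\}$. The compact set $\{L=0,\ r\le|z|\le2r\}$ misses $\bar D$, so it misses a pseudoconvex neighborhood $\Omega$ of $\bar D$. Let $\chi\ge0$ be smooth, equal to $1$ near $\{|z|\le r\}$, and supported in $\{|z|<2r\}$. The form $-\bar\partial\chi/L$, extended by zero, is smooth and $\bar\partial$-closed on $\Omega$. By (F2) it equals $\bar\partial u$, and after adding a constant we have $\re u>0$ on $\bar D$. Then $\chi/L+u$ is holomorphic with positive real part near $\bar D\setminus\{0\}$. Let $h$ be its reciprocal. Near $0$ the function $u$ is holomorphic and $h=L/(1+uL)$. So $h$ is holomorphic there too, and $h=L+O(|L|^2)=L+o(\sigma)$.

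\emph{Case} (II). Since $D$ is connected and $\bar D\cap\{\re z_1=0\}=\{0\}$, we have $\re z_1>0$ on $\bar D\setminus\{0\}$. The form $H+2\re P$ is positive definite. Evaluating it at the points $e^{i\theta}z$ gives $H-2|P|\ge c|z|^2$ with $c>0$. For $M>0$ put
$$h=z_1-\frac{P}{1+Mz_1}=L+\frac{Mz_1}{1+Mz_1}\,P=L+o(\sigma).$$
On $\bar D$ we have $|Mz_1|\le|1+Mz_1|$. Hence, on $\bar D\cap\{0<|z|<r\}$,
$$2\re h\ge2\re L-2|P|\ge c|z|^2-o(|z|^2)>0,$$
where $r>0$ does not depend on $M$. On $\bar D\cap\{|z|\ge r\}$, the function $\re z_1$ has a positive minimum and $h\to z_1$ uniformly as $M\to\infty$. So every large $M$ works.
\end{proof}

\section{Global transformations of bounded domains}\label{sec:global}

The next theorem takes the place of the exposing theorem. It moves the rest of $\bar D$ off the hyperplane $\{z_1=0\}$ without disturbing the normal form.

\begin{thm}\label{thm:embed}
Let $D$ be in normal form and have an adapted function $h$. Then there is a map $G=(G_1,\dots,G_n)$, holomorphic near $\bar D$ and injective on $\bar D$, such that
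$$G(z)=z+o(\sigma)\ \text{ as }z\to0,\qquad G_1\ne0\ \text{ on }\bar D\setminus\{0\}.$$
\end{thm}

For $n=1$ the identity map works, so we assume $n\ge2$ in the rest of this section. We first choose the arc. A dot denotes the derivative.

\begin{prop}\label{prop:arc}
Under these hypotheses there is a polynomial map $\gamma=(\gamma_1,\dots,\gamma_n):\C\to\C^n$ such that
\begin{enumerate}
\item[(i)] $\gamma(0)=0$, $\gamma$ is injective on $[0,1]$, and $\gamma((0,1])\cap\bar D=\emptyset$;
\item[(ii)] $\re\dot\gamma_1(0)<0$, and $\dot\gamma_1$ has no zero on $[0,1]$;
\item[(iii)] $|z_1|<|\gamma_1(1)|$ for all $z\in\bar D\cup\gamma([0,1))$.
\end{enumerate}
\end{prop}

\begin{proof}
For small $t>0$ the points $(-t,0')$ lie in one component $W$ of $\C^n\setminus\bar D$, and $\re h<0$ at these points. Suppose $W$ is bounded. Let $U$ be a connected neighborhood of $\bar D$ on which $h$ is holomorphic. By (F3) with $E=W\setminus U$, the function $h$ extends to $U\cup W$. Since $\re h\ge0$ on $\partial W\subset\bar D$, the minimum principle gives $\re h\ge0$ on $W$, a contradiction. So $W$ contains the exterior of a large ball.

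Fix $R>\max_{\bar D}|z_1|$. Take a smooth embedded arc $\gamma:[0,1]\to W\cup\{0\}$ that starts at $0$ along the negative $\re z_1$-axis and ends in $\{|z_1|>R\}$. Property (i) and the inequalities $\re\dot\gamma_1(0)<0$ and $|\gamma_1(1)|>R$ survive $C^1$-small perturbations that fix $\gamma(0)$. Indeed, embeddings form a $C^1$-open set, $\rho\circ\gamma$ has positive derivative on some interval $[0,t_0]$, and $\gamma([t_0,1])$ has positive distance from $\bar D$.

By the Weierstrass theorem, applied to $\dot\gamma$, we may thus take $\gamma$ polynomial. The set $\dot\gamma_1([0,1])\subset\C$ has zero area. Subtracting $\lambda t$ from $\gamma_1(t)$, for a small $\lambda$ outside this set, gives (ii). Finally, stop the arc at the first time when $|\gamma_1|=R$ and rescale the parameter. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
For positive integers $N$, using the principal logarithm, set
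$$g_N=-\frac1N\log\big(h+e^{-N}\big),\qquad F_N(z)=z+\gamma(g_N(z)).$$
These are holomorphic near $\bar D$, and $g_N(0)=1$, $F_N(0)=\gamma(1)$. The map $G$ will be $F_N$, for one large $N$, followed by an affine map.

\medskip
\emph{Step 1. The functions $g_N$.} On $\bar D$ we have
$$|\im g_N|<\frac{\pi}{2N},\qquad-\frac CN\le\re g_N\le1,$$
with $C$ independent of $N$. Also $g_N\to0$ uniformly on compact subsets of $\bar D\setminus\{0\}$.

Let $N\to\infty$ along a sequence, let $z,w\in\bar D$ be points depending on $N$, and put $t=g_N(z)$ and $\tau=g_N(w)$. By the above, the pairs $(z,t)$ and $(w,\tau)$ are bounded, and all their limit points lie in
$$K=\big(\bar D\times\{0\}\big)\cup\big(\{0\}\times[0,1]\big).$$
Since $h=e^{-Ng_N}-e^{-N}$, we have
\begin{equation}\label{eq:A}
h(z)-h(w)=-A\,(t-\tau),\qquad A=N\int_0^1e^{-N(\theta t+(1-\theta)\tau)}\,d\theta.
\end{equation}
The factor $A$ has three properties.
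\begin{enumerate}
\item[(a)] $\re A>0$, because the imaginary part of the exponent lies in $(-\pi/2,\pi/2)$.
\item[(b)] If $t,\tau\to t^*>0$, then $A\to0$, because eventually $|A|\le Ne^{-Nt^*/2}$.
\item[(c)] If $z,w\to z^*\ne0$, then $|A|\to\infty$, because $Nt$ and $N\tau$ tend to $-\log h(z^*)$, and so $A/N\to h(z^*)\neq0$.
\end{enumerate}

\medskip
\emph{Step 2. For all large $N$, the map $F_N$ is injective on $\bar D$.} Otherwise, along a sequence $N\to\infty$, there are $z\ne w$ in $\bar D$ with
$$z+\gamma(t)=w+\gamma(\tau).$$
In particular $t\ne\tau$. By (i), the map $(z,t)\mapsto z+\gamma(t)$ is injective on $K$. So along a subsequence $(z,t)$ and $(w,\tau)$ tend to the same point $(z^*,t^*)\in K$. Then $(z-w)/(t-\tau)\to-\dot\gamma(t^*)$. As $h$ is holomorphic on a ball about $z^*$, it follows from \eqref{eq:A} that
$$A\longrightarrow dh_{z^*}\big(\dot\gamma(t^*)\big).$$
This limit is finite, so $z^*=0$ by (c), and the limit equals $\dot\gamma_1(t^*)$ by \eqref{eq:adapted}. It is nonzero by (ii), so $t^*=0$ by (b). But $\re\dot\gamma_1(0)<0$, which contradicts (a).

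\medskip
\emph{Step 3. For all large $N$, the first component of $F_N$ omits the value $\gamma_1(1)$ on $\bar D\setminus\{0\}$.} Otherwise, along a sequence $N\to\infty$, there are $z\in\bar D\setminus\{0\}$ with
$$z_1+\gamma_1(t)=\gamma_1(1).$$
By (iii), the only point of $K$ satisfying this equation is $(0,1)$. Hence $z\to0$ and $t\to1$. On $\bar D$ near $0$, \eqref{eq:normal} gives $|z'|^2=O(|z_1|)$. Therefore $z_1\ne0$, so $t\ne1$, and $h(z)/z_1\to1$ by \eqref{eq:adapted}. Now \eqref{eq:A} with $w=0$ and $\tau=1$ gives
$$A=\frac{h(z)}{z_1}\cdot\frac{\gamma_1(t)-\gamma_1(1)}{t-1}\longrightarrow\dot\gamma_1(1)\ne0,$$
which contradicts (b).

\medskip
\emph{Step 4. Normalization.} Fix $N$ so large that Steps 2 and 3 apply and that $a=1-N^{-1}e^N\dot\gamma_1(1)$ is nonzero. As $z\to0$,
$$g_N=1-N^{-1}\log(1+e^Nh)=1-N^{-1}e^Nz_1+o(\sigma).$$
Hence
$$F_N(z)-\gamma(1)=Tz+o(\sigma),\qquad Tz=z-N^{-1}e^Nz_1\,\dot\gamma(1).$$
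The linear map $T$ has first component $az_1$ and fixes $\{z_1=0\}$ pointwise, so it is invertible. Put $G=T^{-1}(F_N-\gamma(1))$. Then $G(z)=z+o(\sigma)$, and $G$ is injective on $\bar D$ by Step 2. Since $aG_1$ is the first component of $F_N-\gamma(1)$, Step 3 shows that $G_1\neq0$ on $\bar D\setminus\{0\}$.
\end{proof}

\section{Boundary limits of squeezing functions}\label{sec:boundary}

Theorems \ref{thm:gsc} and \ref{thm:spc} both follow from the next statement.

\begin{thm}\label{thm:main}
In either case of Proposition \ref{prop:peak}, $\lim_{q\to p}s_D(q)=1$.
\end{thm}

The remaining ingredient is a criterion that involves only a complex hyperplane.

\begin{prop}\label{prop:criterion}
If $D$ is in normal form and $\bar D\cap\{z_1=0\}=\{0\}$, then $\lim_{q\to0}s_D(q)=1$.
\end{prop}

\begin{proof}
For $q\in D$ near $0$ and $z\in\C^n$, put
$$\delta=-\rho(q)>0,\qquad v=z-q,\qquad\ell=-\sum_{j=1}^n\frac{\partial\rho}{\partial z_j}(q)\,v_j,$$
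and define
$$\Phi_q(z)=\frac{(\ell,\ \sqrt\delta\,v')}{\ell+\delta}.$$
By \eqref{eq:normal}, $\ell=v_1+o(|v|)$ as $q\to0$. So $(\ell,v')$ are affine coordinates and $|v|=O(|\ell|+|v'|)$. Thus $\Phi_q$ is a projective transformation, injective off the hyperplane $\{\ell+\delta=0\}$, and $\Phi_q(q)=0$. We have $|\Phi_q|^2=X/Y$, where
$$X=|\ell|^2+\delta|v'|^2,\qquad Y=|\ell+\delta|^2.$$
Since $0<\delta\le|\ell|+\sqrt Y$,
\begin{equation}\label{eq:XY}
X+Y>0,\qquad\delta\big(|\ell|+|v'|^2\big)\le X+\sqrt{XY}\le2(X+Y).
\end{equation}

By \eqref{eq:normal}, the quadratic Taylor term of $\rho$ at $0$, evaluated at $v$, is $|v'|^2+O(|v_1||v|)$. Expand $\rho$ about $q$. Its second derivatives are continuous, so as $(z,q)\to(0,0)$,
\begin{align*}
\rho(z)&=-\delta-2\re\ell+|v'|^2+O(|v_1||v|)+o(|v|^2)\\
&=-\delta-2\re\ell+|v'|^2+o\big(|\ell|+|v'|^2\big).
\end{align*}
Multiplying by $\delta$ and using \eqref{eq:XY}, we obtain
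\begin{equation}\label{eq:key}
X-Y=\delta\rho(z)+o(X+Y).
\end{equation}

Let $0<\eta<1$. Choose $r>0$ such that the error in \eqref{eq:key} has modulus at most $\eta(X+Y)$ when $|z|,|q|<r$. On the compact set $\bar D\cap\{|z|\ge r\}$, both $X$ and $Y$ tend uniformly to $|z_1|^2$ as $q\to0$, and by hypothesis $|z_1|$ is bounded away from $0$ there. Combining the two regions, we find that for all $q\in D$ close enough to $0$,
$$X-Y\le\eta(X+Y)\ \text{ on }\bar D,\qquad X-Y\ge-\eta(X+Y)\ \text{ on }\partial D.$$
The first inequality and $X+Y>0$ force $Y>0$, so $\Phi_q$ has no pole on $\bar D$. With $\kappa=(1+\eta)/(1-\eta)$, the two inequalities read
$$|\Phi_q|^2\le\kappa\ \text{ on }\bar D,\qquad|\Phi_q|^2\ge\kappa^{-1}\ \text{ on }\partial D.$$
The set $\Phi_q(D)$ is open, contains $0$, and has its boundary in $\Phi_q(\partial D)$. Since balls are connected,
$$B^n(0,\kappa^{-1/2})\subset\Phi_q(D)\subset B^n(0,\kappa^{1/2}).$$
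Hence $s_D(q)\ge1/\kappa$. As $\eta$ is arbitrary and $s_D\le1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:peak}, we may assume that $p=0$ and that $D$ is in normal form with an adapted function. Let $G$ be given by Theorem \ref{thm:embed}. It maps $D$ biholomorphically onto a bounded domain $D'$, whose closure $G(\bar D)$ meets $\{z_1=0\}$ only at $0$.

Since $dG_0$ is the identity, $G$ is biholomorphic on a small neighborhood $V$ of $0$. The compact set $G(\bar D\setminus V)$ misses $0$, so $\rho\circ(G|_V)^{-1}$ is a $C^2$ defining function for $D'$ near $0$. For $w=G(z)$ we have $w_1=z_1+o(\sigma)$ and $|w'|^2=|z'|^2+o(\sigma)$. Hence $\sigma(w)/\sigma(z)\to1$, and this defining function again satisfies \eqref{eq:normal}. By Proposition \ref{prop:criterion}, $s_D(q)=s_{D'}(G(q))\to1$ as $q\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gsc} and \ref{thm:spc}]
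Theorem \ref{thm:gsc} is case (II) of Theorem \ref{thm:main}. In the setting of Theorem \ref{thm:spc}, case (I) applies at every boundary point by (F1). As $\partial D$ is compact, $s_D(q)\to1$ when $q\to\partial D$. The map $z\mapsto(z-q)/\operatorname{diam}D$ shows that $s_D(q)\ge\operatorname{dist}(q,\partial D)/\operatorname{diam}D$. So $s_D$ also has a positive lower bound on each compact subset of $D$, and $D$ is homogeneous regular.
\end{proof}

\begin{rem}
Case (I) asks for no smoothness away from $p$. The limit was already known in this generality as a consequence of the exposing theorem; see \cite{NV}.
\end{rem}

\section{Further study}\label{sec:further}

Theorem \ref{thm:embed} asserts less than the exposing theorem, since it does not say that $0$ is a g.s.c.\ point of $G(D)$. The squeezing function does not need that property, but other applications may. It would be interesting to know whether \eqref{eq:formula}, with $h$ and $\gamma$ depending on parameters, also gives an elementary construction of the families of exposing maps in \cite{DFW18}.

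\begin{thebibliography}{99}

\bibitem{DFW18} F. Deng, J. E. Forn{\ae}ss and E. F. Wold, \emph{Exposing boundary points of strongly pseudoconvex subvarieties in complex spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2473--2487; arXiv:1607.02755.

\bibitem{DGZ12} F. Deng, Q. Guan and L. Zhang, \emph{Some properties of squeezing functions on bounded domains}, Pacific J. Math. \textbf{257} (2012), 319--341.

\bibitem{DGZ16} F. Deng, Q. Guan and L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2679--2696; arXiv:1302.5307.

\bibitem{DFW14} K. Diederich, J. E. Forn{\ae}ss and E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. \textbf{24} (2014), 2124--2134; arXiv:1303.1976.

\bibitem{FW15} J. E. Forn{\ae}ss and E. F. Wold, \emph{An estimate for the squeezing function and estimates of invariant metrics}, in: Complex Analysis and Geometry, Springer, 2015, 135--147; arXiv:1411.3846.

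\bibitem{F03} F. Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{FW09} F. Forstneri\v c and E. F. Wold, \emph{Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{FM} B. Fridman and D. Ma, \emph{On exhaustion of domains}, Indiana Univ. Math. J. \textbf{44} (1995), 385--395.

\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KZ} K.-T. Kim and L. Zhang, \emph{On the uniform squeezing property of bounded convex domains in $\C^n$}, Pacific J. Math. \textbf{282} (2016), 341--358; arXiv:1306.2390.

\bibitem{NT} N. Nikolov and M. Trybu{\l}a, \emph{Estimates for the squeezing function near strictly pseudoconvex boundary points with applications}, arXiv:1808.07892.

\bibitem{NV} N. Nikolov and K. Verma, \emph{On the squeezing function and Fridman invariants}, arXiv:1810.10739.

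\bibitem{Pin} S. Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 151--161.

\bibitem{Range} R. M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Graduate Texts in Mathematics 108, Springer, 1986.

\end{thebibliography}
\end{document}
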